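\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\w}{\wedge}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Asymptotic independence for load balancing]{Asymptotic independence in equilibrium for randomized load balancing in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

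\subjclass[2020]{60K25, 60K35, 68M20, 90B22}
\keywords{Randomized load balancing, power of choice, general service times, propagation of chaos, McKean--Vlasov limit, interchange of limits, coupling}

\begin{abstract}
Jobs arrive at $n$ first-in first-out queues as a Poisson stream of rate $\la n$, $\la<1$, and each joins the shortest of $\ell$ randomly chosen queues. Bramson, Lu and Prabhakar conjectured that in equilibrium any fixed number of queues become independent as $n\to\iy$, with a marginal law given by the unique equilibrium of a McKean--Vlasov queue. They proved this for service distributions with decreasing hazard rate, and in light traffic. We prove it in heavy traffic: for every $\ell\ge2$ and every service distribution with mean one and a nonzero absolutely continuous part, the conjecture holds for all $\la$ in an interval $[\la_0,1)$. More generally, if a fraction $p$ of the jobs are load balanced and the others are routed at random, it holds whenever $\la p(1-\la)$ is below a positive constant. In particular it holds at every load when $p$ is small. In the same range the equilibrium attracts every initial law in time average, and for service times of finite variance the large time and many-server limits commute.

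The proof does not use a stochastic order. It is based on a coupling of service times under which idleness reduces, on average, the distance between the queue length vectors of two copies of the system.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equilibrium of a system of $n$ parallel first-in first-out (FIFO) queues with a general service time distribution $\Phi$ of mean one. Jobs arrive as a Poisson stream of rate $\la n$, where $\la<1$. With probability $p$ a job is routed by JSQ($\ell$), that is, it joins the shortest of $\ell$ queues sampled at random. Otherwise it joins a single random queue. The case $p=1$ is the classical supermarket model. Small $p$ corresponds to the low communication setting of \cite{BBE,AW}.

Most of what is known about the steady state of such systems for large $n$ is obtained by treating the queues as independent. If they are independent with common law $\nu$, a queue of length $x$ receives jobs at rate
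\begin{equation}\label{eq:alpha}
\alpha(x,\nu)=\la(1-p)+\la p\sum_{j=0}^{\ell-1}\nu(X>x)^{j}\,\nu(X\ge x)^{\ell-1-j},
\end{equation}
where $X$ denotes queue length. One then looks for a law $\nu$ that is stationary for a single queue with these arrival rates. Bramson, Lu and Prabhakar \cite{BLP10,BLP12,BLP13} formulated the validity of this procedure as an ansatz. Its FIFO version \cite[\S2]{BLP13} asserts, for $p=1$, that there is exactly one such law $\pi$, and that the stationary law $\pi^{n,k}$ of any $k$ queues satisfies
\begin{equation}\label{eq:ansatz}
\pi^{n,k}\to\pi^{\otimes k}\quad\text{in total variation, as } n\to\iy.
\end{equation}
They proved it when $\Phi$ has a decreasing hazard rate, and when $\Phi$ has a second moment and $\la$ is small \cite{BLP12}. In the first case the dynamics preserve an order. In the second the queues seldom interact. For a general $\Phi$ and a load close to one, neither is true.

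Our first main result (Theorem \ref{th1}) is that the ansatz holds in heavy traffic. Assume only that $\Phi$ is not singular with respect to Lebesgue measure. Then there is $c_*=c_*(\ell,\Phi)>0$ such that uniqueness of $\pi$ and \eqref{eq:ansatz} hold whenever
\begin{equation}\label{eq:cond}
\la\,p\,(1-\la)\le c_*.
\end{equation}
For the supermarket model this covers all loads $\la\in[1-c_*,1)$. For $p\le4c_*$ it covers all loads $\la\in(0,1)$. Every distribution with a density and a finite mean is allowed, including the Erlang, lognormal, uniform and shifted exponential distributions, and distributions of infinite variance.

Our second main result (Theorem \ref{th2}) concerns the hydrodynamic limit. Under \eqref{eq:cond}, every trajectory of the limiting dynamics converges to $\pi$ in time average. Hence there is no second equilibrium and no periodic orbit. If $\Phi$ has a finite variance and the initial law has a finite mean, the convergence holds without averaging, so that the limits $t\to\iy$ and $n\to\iy$ commute.

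\subsection{Motivation and related work}\

{\it Motivation: Equilibrium under general service times.}
The limit $n\to\iy$ on a bounded time interval is well understood. It was identified by Aghajani and Ramanan \cite{AR} at a fixed load. Atar and Wolansky \cite{AW} treated the regime where $p$ and $1-\la$ are of order $n^{-1/2}$, and obtained a parabolic PDE and a McKean--Vlasov diffusion. Both papers leave open whether the equilibrium of the limit describes the equilibrium of the system. Agarwal and Ramanan \cite{AgR} constructed invariant states of the equations of \cite{AR} and proved uniqueness for $\ell=2$. They gave numerical support for convergence of the stationary laws, and pointed to global attraction as the missing step. The tail asymptotics of \cite{BLP13} are proved under the ansatz as a hypothesis.

{\it Monotone models.}
For exponential service times the equilibrium was found in \cite{VDK,Mit}, and asymptotic independence was proved in \cite{Gra}. Order preservation also underlies the treatment of decreasing hazard rates in \cite{BLP12}, the global attraction result of \cite{VH} for hyperexponential service times, and the results of \cite{BLP12,SS} on routing according to workload.

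{\it Heavy traffic.}
Exponential models in which the load tends to one along with the scaling parameter are studied in \cite{EG,BFL,BBE,BBL}, among others. Here $\la$ and $p$ are fixed as $n\to\iy$, as they are in the ansatz. The limit $\pi$ is exact, and depends on $\Phi$ beyond its first two moments.

{\it Coupling methods.}
Several ingredients of the proof are known. That common arrivals do not increase the distance between two queue length vectors was used for exponential service times by Luczak and McDiarmid \cite{LM}. The coupling of two random walks through small symmetric steps is due to Mineka \cite{Min}; see \cite{Lin} for this and for couplings of renewal processes. The elimination of discrepancies of opposite signs follows an idea of Liggett \cite{Lig}. Propagation of chaos on bounded intervals is obtained by the interaction tree argument of \cite{GM,Gra,BLP12}. The main new steps are the coupling of \S\ref{sec:episode}, which shows that idleness is contracting for a general $\Phi$, and the estimate on short queues in \S\ref{sec:short}.

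\subsection{Notation}
Write $[n]=\{1,\dots,n\}$ and $\av{a_i}=n^{-1}\sum_{i\in[n]}a_i$. The total variation distance is $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. The letter $S$ denotes a random variable with law $\Phi$, and UI stands for uniformly integrable. The constants $c,C\in(0,\iy)$ may change from line to line. They depend only on $\ell$ and $\Phi$, unless a subscript or the text indicates otherwise.

\subsection{Paper organization}
The model and results are in \S\ref{sec:2}, which ends with an outline of the proof. Estimates on a single copy of the system are collected in \S\ref{sec:3}. The coupling is constructed in \S\ref{sec:coupling} and \S\ref{sec:episode}. In \S\ref{sec:short} it is used to show that short queues are rare in heavy traffic. The main results are proved in \S\ref{sec:final}.

\section{Load balancing in equilibrium}\label{sec:2}

\subsection{The load balancing model}

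\subsubsection{Arrivals and routing}
Fix $\ell\ge2$, and let $n\ge\ell$, $\la\in(0,1)$ and $p\in(0,1]$. Jobs arrive according to a Poisson process of rate $\la n$ and carry IID \emph{marks}. With probability $1-p$ the mark is a single uniformly chosen server. With probability $p$ it is a uniformly chosen ordered $\ell$-tuple of distinct servers. The job joins the shortest queue in its mark, and a tie is won by the server listed first. Thus ties are broken uniformly at random.

An arrival whose mark contains $i$ is a \emph{call} at $i$. Calls at $i$ form a Poisson process of rate at most $\la\ell$. Those in which $i$ is listed first have rate $\la$, and they always bring a job to queue $i$ if it is empty.

\subsubsection{Service times}
Each server is work conserving and FIFO. The service times are IID with law $\Phi$, independent of the arrivals and the initial state. Throughout the paper we assume that
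\begin{equation}\label{eq:Phi}
\Phi\text{ is a law on }(0,\iy)\text{ with mean }1\text{ and a nonzero absolutely continuous part.}
\end{equation}

\subsubsection{The state process}
Let $X_i(t)$ be the number of jobs in queue $i$, including the one in service, and let $R_i(t)$ be the residual time of that service. Then $Z_i=(X_i,R_i)$ takes values in $\bS=\{(0,0)\}\cup(\N\times(0,\iy))$, and $Z=(Z_i)_{i\in[n]}$ is a right-continuous Markov process. Its law when started at $z\in\bS^n$ is denoted by $\PP_z$. The dependence on $n$ is usually suppressed. The fraction of queues of length at most $k$ is
\[
y_k(t)=\av{1_{\{X_i(t)\le k\}}}.
\]
For every nonempty $A\subset[n]$, the jobs whose mark lies in $A$ arrive at rate at most $\la|A|<|A|$. Under this subcriticality condition a join-the-shortest-queue network with Poisson input is positive Harris recurrent \cite{FC,Bra}. Hence $Z$ has a unique stationary law $\pi^n$. By uniqueness $\pi^n$ is exchangeable. Its marginal on the first $k$ queues is $\pi^{n,k}$.

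\subsubsection{The McKean--Vlasov queue}
Let $\nu$ be a law on $\bS$. The \emph{McKean--Vlasov queue} started from $\nu$ is a single FIFO queue with initial law $\nu$, service distribution $\Phi$, and arrival intensity $\alpha(X(t-),\nu_t)$. Here $\alpha$ is given by \eqref{eq:alpha} and $\nu_t$ is the law of the state of this same queue at time $t$. It exists and is unique in law (Lemma \ref{lem:chaos}), and its law on path space is denoted by $Q_\nu$. The path $t\mapsto\nu_t$ is the hydrodynamic limit. We call $\nu$ an \emph{equilibrium} if $\nu_t=\nu$ for all $t$. For $p=1$ this is the equilibrium environment of \cite{BLP13}.

\subsection{Main results}

\begin{theorem}\label{th1}
There is $c_*=c_*(\ell,\Phi)>0$ such that the following holds whenever $\la p(1-\la)\le c_*$. The McKean--Vlasov queue has exactly one equilibrium $\pi$, and for every $k$,
\[
\lim_{n\to\iy}\|\pi^{n,k}-\pi^{\otimes k}\|=0.
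\]
Moreover, if $Z(0)$ has law $\pi^n$, then on every bounded time interval the law of $(Z_1,\dots,Z_k)$ converges in total variation to $Q_\pi^{\otimes k}$.
\end{theorem}

\begin{theorem}\label{th2}
Assume $\la p(1-\la)\le c_*$. Then for every law $\nu$ on $\bS$,
\[
\lim_{T\to\iy}\frac1T\int_0^T\|\nu_t-\pi\|\,dt=0.
\]
If $\E S^2<\iy$ and $\int(x+r)\,\nu(dx,dr)<\iy$, then $\|\nu_t-\pi\|\to0$ as $t\to\iy$.
\end{theorem}

\subsection{Discussion}

In equilibrium a fraction $1-\la$ of the servers are idle. Up to a factor depending on $\ell$, the product $\la p(1-\la)$ is therefore the rate at which an idle server is compared with another idle server. Comparisons between two short queues turn out to be the only obstacle to contraction. This explains why light traffic, sparse messaging and heavy traffic fall under one condition, although for $p=1$ and $\la$ near one the interaction is not weak.

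Since Poisson arrivals see time averages, Theorem \ref{th1} with $k=\ell$ gives convergence in total variation of the stationary waiting time. The state used in \cite{BLP13} also records the age of the job in service. The statement on paths covers this, because in equilibrium the age exceeds $T$ with probability at most $\int_T^\iy\Phi(x,\iy)dx$. Consequently the tail asymptotics of \cite[Theorems 1.1--1.3]{BLP13} describe the limit of the actual system, for $\Phi$ as in \eqref{eq:Phi} and all $\la$ close to one.

The results do not cover intermediate loads when $p$ is not small, nor singular laws such as deterministic service times. The constant $c_*$ is not explicit, because Proposition \ref{prop:short} is proved by contradiction.

\subsection{Outline of the proof}

Two copies $Z,Z'$ of the system are driven by the same arrivals. Let $\Delta=X-X'$. Arrivals never increase $\sum_i|\Delta_i|$. Neither do departures, as long as the two copies of a server begin and end their services together. This alignment is lost when one copy of a queue is empty and the other is not. The period from such a time until alignment is restored is called an \emph{episode}.

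A standard coupling of renewal processes restores alignment, at an expected cost in $|\Delta_i|$ that is bounded but may be large. We precede it by a fair game. The longer copy lags behind the shorter one by the service time of one extra job. Later service times are paired so that the lag makes small symmetric steps, while idleness of the shorter copy only reduces it. If the lag reaches zero, the copies are aligned and $|\Delta_i|$ has dropped by one. If it reaches a large value $w$, alignment is restored at a cost of $w+o(w)$. Since the lag is a supermartingale with mean less than one, the expected total change is negative. The argument fails only if the queue is compared with another short queue during the episode. When that is rare, the initial distance bounds the number of episodes, and this forces the two copies to agree.

This suffices when $\la p$ is small. In heavy traffic, short queues are easily seen to be rare on average over time. That is not enough, because contraction is slow and an occasional burst of short queues could undo it. To exclude bursts we couple the system with its own time shift. A drift inequality shows that, on a long interval preceding a burst, the queues must mostly be long and of comparable lengths. From such a state the system comes close to its time shift. By contraction it then stays close, so it varies slowly, and a slowly varying quantity with a small time average has no bursts.

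\section{Preliminaries}\label{sec:3}

\subsection{Renewal toolbox}

For an IID sequence $S_1,S_2,\dots$ with law $\Phi$ and $x\ge0$, let
\[
\kappa(x)=\min\{j:S_1+\dots+S_j>x\},\quad S^*(x)=\max_{j\le\kappa(x)}S_j,\quad U(x)=\E\kappa(x),\quad m(x)=\E S^*(x),
\]
and set $U=0$ on $(-\iy,0)$. Consider a server whose next service times are $S_1,S_2,\dots$. Whatever its arrivals, within $x$ units of time it starts at most $\kappa(x)$ services and completes at most $\kappa(x)$. Each service it starts has length at most $S^*(x)$. We have $\E\kappa(x)^2\le C(1+x)^2$, the increments $U(x+1)-U(x)$ are bounded, and as $x\to\iy$,
\begin{equation}\label{eq:renewal}
U(x)/x\to1,\qquad U(x+1)-U(x)\to1,\qquad m(x)/x\to0.
\end{equation}
The first two limits are the elementary and Blackwell renewal theorems. The third holds because Wald's identity gives $m(x)\le M+U(x)\E[S;S>M]$ for every $M$.

\begin{lemma}\label{lem:tools}
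i. There are $v_0,q>0$ and laws $\Phi_v$ on $(0,\iy)^2$, $0<v\le v_0$, with both marginals equal to $\Phi$, under which the difference of the coordinates lies in $\{-v,0,v\}$ and takes the values $\pm v$ with equal probabilities, each at least $q$.

ii. Consider a family of random sums $\sum_{j=1}^JV_j$ with $V_j\ge0$. If the variables $J$ are UI, and the laws of $V_j$ conditioned on $\{J\ge j\}$ are UI (over $j$ as well), then the sums are UI.
\end{lemma}

\begin{proof}
i. Let $g$ be the density of the absolutely continuous part of $\Phi$, extended by zero, and let $g_v(x)=\frac12\min\{g(x),g(x+v)\}$. By continuity of translations in $L^1$, $\int g_v\ge q:=\frac14\int g$ for small $v$. Put mass $g_v(x)dx$ on each of $(x,x+v)$ and $(x+v,x)$, and put the remaining part of $\Phi$ on the diagonal.

ii. The terms with $j>k$ have total mean at most a constant times $\E(J-k)^+$. For fixed $k$ the sum of the other terms is UI.
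\end{proof}

\subsection{Propagation of chaos on bounded intervals}

\begin{lemma}\label{lem:chaos}
Fix $\la,p$. For each $\nu$ the McKean--Vlasov queue exists and is unique in law. Suppose that $Z(0)$ is exchangeable, and that there are laws $\nu^n$ such that, for each $k$, the law of $(Z_i(0))_{i\in[k]}$ is within $o(1)$ of $(\nu^n)^{\otimes k}$ in total variation. Then for all $k$ and $T$, the law of $(Z_i)_{i\in[k]}$ on $[0,T]$ is within $o(1)$ of $Q_{\nu^n}^{\otimes k}$.
\end{lemma}

\begin{proof}
Two solutions with marginals $\nu_t,\tilde\nu_t$ and the same initial law can be coupled so that they separate at rate at most $C\|\nu_t-\tilde\nu_t\|$. Gronwall's lemma gives uniqueness.

Starting from the set $[k]$ at time $T$, read the marks backward in time. Whenever a mark meets the current set, record it and add its servers to the set. The paths of the first $k$ queues are determined by the recorded marks and their times, together with the initial states and service sequences of the servers found. When the set has $j$ members, each of them receives singleton marks at rate $\la(1-p)$, and $\ell$-tuples whose other entries are new at rate $\la p\ell(1-O(j/n))$. Marks meeting the set twice occur at rate $O(j^2/n)$. The size of the set is dominated by a nonexplosive branching process that does not depend on $n$.

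Hence, outside an event of probability $o(1)$, the record can be coupled with $k$ independent trees, in which each line receives singletons at rate $\la(1-p)$ and gives rise to $\ell-1$ new lines at rate $\la p\ell$, taking a uniform position in the tuple. By the hypothesis, the initial states of the lines may be taken IID with law $\nu^n$, at a further cost of $o(1)$. At a branching time $t$ the root of such a tree is compared with $\ell-1$ independent copies of its own state at time $t-$. Its arrival intensity is therefore \eqref{eq:alpha} for almost every $t$. This proves existence and the approximation.
\end{proof}

\begin{lemma}\label{lem:conc}
i. For fixed $\la,p,k,t$, one has $\sup_z\operatorname{Var}_z(y_k(t))\to0$ as $n\to\iy$.

ii. Given $k$, $T$ and $\eta>0$ there is $K$, not depending on $\la$ and $p$, such that
\[
\lim_{n\to\iy}\sup_z\PP_z\Big(\sup_{t\le T}y_k(t)>y_K(0)+\eta\Big)=0.
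\]
\end{lemma}

\begin{proof}
i. For any sequence of states $z^n$, apply Lemma \ref{lem:chaos} to two queues, with $Z(0)$ a uniform permutation of $z^n$ and $\nu^n$ the empirical law of $z^n$.

ii. Choose $K$ with $\PP(\kappa(T)>K-k)\le\eta/2$. The number of servers that complete more than $K-k$ services by time $T$ is dominated by a binomial variable with parameters $n$ and $\eta/2$.
\end{proof}

\subsection{Uniform estimates in equilibrium}

Estimates of the following kind appear in \cite{Bra}. In the present setting there is a short proof.

\begin{lemma}\label{lem:tight}
Fix $\la,p$. Under $\pi^n$ the variables $X_1+R_1$ form a tight sequence. If $\E S^2<\iy$, their means are bounded.
\end{lemma}

\begin{proof}
Consider the stationary process. Let $\beta_k$ be the rate at which server $1$ starts a service with at least $k$ jobs present. The jumps $j\to j+1$ and $j+1\to j$ of $X_1$ have equal rates for each $j$. Hence $\beta_1=\la$, and for $k\ge2$, $\beta_k$ is the rate of arrivals to queue $1$ that find at least $k$ jobs. A job joins such a queue only if the first queue in its mark has length at least $k$. By exchangeability, $\beta_k\le\la\PP(X_1\ge k)$ for $k\ge2$.

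Let $X^\circ$ be the queue length at the start of the current service and $A^\circ$ the number of calls since then, both zero if the server is idle. Then $X_1\le X^\circ+A^\circ$. A service time is independent of the past and of the calls, so Campbell's formula gives $\PP(X^\circ\ge k)=\beta_k$ and
\[
\PP(R_1>r)=\la\int_r^\iy\Phi(x,\iy)dx,\qquad
\PP(A^\circ>j)\le g_j:=\int_0^\iy\Phi(x,\iy)\,\PP(\mathrm{Poisson}(\ell x)>j)\,dx.
\]
Thus $a_k=\sup_n\PP(X_1\ge k)$ satisfies $a_{k+j}\le\la a_k+g_j$ for $k\ge2$. Since $g_j\to0$ and $\la<1$, we get $a_k\to0$. Finally, $\E R_1\le\E S^2$ and $\E[X_1\w M]\le\la+\la\E[X_1\w M]+\ell\,\E S^2$ for every $M\in\N$. This gives the second assertion.
\end{proof}

\subsection{A drift inequality}

In this subsection $p_0>0$ is fixed and $p\ge p_0$. The function $F$ below measures the height of the shortest queues. The lemma says that they can sink only slowly, and that they rise if many of them are idle or stuck on a long job, or if the queue lengths are spread out.

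\begin{lemma}\label{lem:drift}
Given $\gamma\in(0,\frac12)$ and $K$, there are $L,\theta>0$, $\zeta\in(0,1)$ with $\zeta^K\ge\frac12$, and $f:\bS\to(0,1]$ with $\frac12\zeta^x\le f(x,r)\le2\zeta^x$, for which the following holds. Let
\[
F=\av{f(Z_i)},\qquad G=\av{\zeta^{X_i}},\qquad
H=\frac{\av{f(Z_i)1_{\{R_i\notin(0,L)\}}}}{F}+\frac{p_0}{4}\av{|\zeta^{X_i}/G-1|}.
\]
Then $0\le H\le2$. For all $\la\ge1-\gamma/2$, $n$ and $z$, the processes
\[
F(t)+\theta\int_0^tF(H-\gamma)\,ds\qquad\text{and}\qquad F(t)\exp\Big(\theta\int_0^t(H-\gamma)\,ds\Big)
\]
are supermartingales.
\end{lemma}

\begin{proof}
Let $\zeta=\E e^{-\theta(S\w L)}$, $f(0,0)=1$, and $f(x,r)=\zeta^{x-1}e^{-\theta(r\w L)}$ for $x\ge1$. Then $e^{-\theta L}\le f(x,r)\zeta^{-x}\le e^{\theta L}$. Choose $L$ with $\E[S\w L]>1-\gamma/2$. Then choose $\theta$ so small that $e^{\theta L}\le2$, $\zeta^K\ge\frac12$ and $(1-\zeta)e^{-2\theta L}\ge\theta(1-\gamma/2)$.

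The jump of $f(Z_i)$ at a service completion has conditional mean zero. An arrival to queue $i$ multiplies $f(Z_i)$ by $\zeta$, in conditional mean if the queue was empty. Hence, with $\alpha_i$ the arrival intensity at queue $i$, $F$ is a martingale plus the time integral of
\begin{equation}\label{eq:drift}
\theta\av{f(Z_i)1_{\{0<R_i<L\}}}-(1-\zeta)\av{\alpha_if(Z_i)}.
\end{equation}
A load balanced job joins a queue no longer than the first two in its mark. Since $a\vee b=\frac12(a+b+|a-b|)$, Jensen's inequality gives
\[
\av{\alpha_i\zeta^{X_i}}\ge\la\Big(G+\frac{p}{2n^2}\sum_{i,j}|\zeta^{X_i}-\zeta^{X_j}|\Big)
\ge\la G\Big(1+\frac{p_0}{2}\av{|\zeta^{X_i}/G-1|}\Big).
\]
It follows that $(1-\zeta)\av{\alpha_if(Z_i)}\ge\theta(1-\gamma)F\,(1+\frac{p_0}{2}\av{|\zeta^{X_i}/G-1|})$. So \eqref{eq:drift} is at most $\theta F(\gamma-H)$, which gives both assertions.
\end{proof}

\begin{lemma}\label{lem:window}
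Given $K$ and $\eta>0$, there are $T_1\in\N$ and $\eps_1>0$ such that for all $\la\ge1-\eps_1$, $n$, $z$ and integers $T\ge T_1$,
\[
\frac1T\int_0^T\E_zy_K(t)\,dt\le\eta,\qquad\frac1T\sum_{j=0}^{T-1}\E_zy_K(j)\le\eta.
\]
\end{lemma}

\begin{proof}
In Lemma \ref{lem:drift} we have $F\le1$, and $f(x,r)\ge\frac14$ for $x\le K$. The first supermartingale therefore gives
\begin{equation}\label{eq:window}
\frac1T\int_0^T\E_z\av{1_{\{X_i\le K,\ R_i\notin(0,L)\}}}\,dt\le4\gamma+\frac4{\theta T}.
\end{equation}
Let $s=2(K+L)$. A queue with $X_i\le K$ and $R_i<L$ is empty $s$ units of time later with probability at least $\frac12e^{-\ell s}$, since it suffices that it has no calls and that its workload is at most $s$. Empty queues have $R_i=0$. Their time average is thus bounded by a second application of \eqref{eq:window}, with $\gamma e^{-\ell s}$ in place of $\gamma$. For $\la$ close to one and $T$ large, the first average in the lemma is then at most $C\gamma$. The second follows because $\E_zy_K(t)\ge e^{-\ell}\E_zy_K(j)$ for $t\in[j,j+1]$.
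\end{proof}

\section{Proof}\label{sec:4}

\subsection{Coupling two copies of the system}\label{sec:coupling}

Let $Z=(X,R)$ and $Z'=(X',R')$ be two copies of the system with the same arrival times and marks, and let $\Delta=X-X'$. Almost surely no arrival coincides with a departure.

\begin{lemma}\label{lem:arrival}
For convex $\psi$, an arrival does not increase $\sum_i\psi(\Delta_i)$.
\end{lemma}

\begin{proof}
Suppose the job joins $i$ in $Z$ and $j\ne i$ in $Z'$. Just before the arrival, $X_i\le X_j$ and $X'_j\le X'_i$. One of these is strict, by the tie breaking rule. Hence $\Delta_i<\Delta_j$, and this pair of integers is replaced by $(\Delta_i+1,\Delta_j-1)$.
\end{proof}

Service times will be drawn as the process evolves, under the following rules. Each one is drawn at a stopping time, for a specified copy and server, and has conditional law $\Phi$ given the joint history. Two that are drawn together, one for each copy, may be dependent. A service time may be stored for later use. Each copy of a server uses its service times in the order they were drawn, and none is discarded.

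Under these rules each copy has the law described in \S\ref{sec:2}. To see this, let $S_{ij}$ be the $j$-th service time drawn for server $i$ in one copy. Take finitely many bounded functions $g_{ij}>0$ with $\int g_{ij}d\Phi=1$. The product of $g_{ij}(S_{ij})$ over the draws made so far is a bounded martingale. Its product with an exponential martingale of the marked arrival process, stopped at a fixed time, is also a martingale. Every $S_{ij}$ is eventually drawn, so letting time tend to infinity shows that the $S_{ij}$ are IID and independent of the arrivals and the initial state. The same holds for the draws and arrivals after a stopping time.

We write $\calF_\sigma$ for the joint history at a stopping time $\sigma$, including arrivals and departures at $\sigma$ but not the draws made then. In the construction below, a server that has not yet started its next service has residual time zero. A \emph{checkpoint} for server $i$ is a time at which nothing is stored for it and at least one of its two residual times is zero. The other residual time is the \emph{gap}. A \emph{meeting time} is a checkpoint with gap zero. Departures at a server are counted in both copies together. All estimates in \S\ref{sec:coupling} and \S\ref{sec:episode} are uniform in $n$, $\la$, $p$, the history, and the way service times are drawn at other servers.

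\begin{lemma}[Realignment]\label{lem:realign}
Suppose that at a stopping time nothing is stored for server $i$ and its residual times are $r,r'$. Its service times can be drawn so that it reaches a meeting time, with the following properties.

i. The conditional mean of the time required is at most $C(1+r\vee r')$. That of the number of departures at $i$ during this time is at most $C(1+|r-r'|)$.

ii. If $|r-r'|$ ranges over a UI family of random variables, then so does the number of departures.
\end{lemma}

\begin{proof}
By \eqref{eq:renewal} there is $b\ge1$ with $m(x)\le x/2$ for $x\ge b$. Let $k=\lceil b/v_0\rceil$. After waiting $r\w r'$ units of time we are at a checkpoint with gap $|r-r'|$. From a checkpoint with gap $x>0$ we perform one of three kinds of rounds, each of which ends at a checkpoint. Draws are independent unless stated otherwise.

(a) If $x>b$, the round lasts $x$ units of time. The next gap has mean at most $m(x)\le x/2$.

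(b) If $x\le b$ and both queues have more than $k$ jobs, draw and store $k$ independent pairs with law $\Phi_{x/k}$. The round ends when both copies have completed these $k$ services. Neither copy idles before completing them. The two completion times differ by at most $2b$, and they are equal with probability at least $q^k$.

(c) If $x\le b$ and one queue has at most $k$ jobs, the round ends at the first meeting time if this occurs within $s$ units of time. Otherwise it ends at the first checkpoint after $s$ units. The constant $s$ is chosen as follows. Without calls, the short queue would empty at a time of mean at most $b+k$, independent of the draws of the other copy. The other copy would finish its current service, if any, within a further time of mean at most $C$. This gives a meeting time. By Markov's inequality we can fix $s$ so that the round ends with gap zero with probability at least $\frac12e^{-\ell s}$.

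Let $x'$ be the gap at the end of a round. Let $V$ be the sum of $x'$, the duration of the round and its number of departures. In each case $V$ is at most $x+C$ plus a bounded number of variables distributed as $S$, $\kappa(x\vee C)$ or $S^*(x\vee C)$. Hence $V$ has conditional mean at most $C(1+x)$, and for each $M$ its conditional laws on $\{x\le M\}$ are UI.

Let $\varphi(x)=x+\beta1_{\{x>0\}}$. In cases (b) and (c), $\E\varphi(x')\le C+(1-c)\beta\le(1-c/2)\varphi(x)$, once $\beta\ge1$ is fixed large enough. In case (a), $\E\varphi(x')\le x/2+\beta\le\frac{b/2+\beta}{b+\beta}\varphi(x)$. Thus the mean of $\varphi$ decreases by a factor $\varrho<1$ in every round. The sum of $V$ over the rounds after the $j$-th therefore has mean at most $C\varrho^j(1+|r-r'|)$, and there are finitely many rounds. This proves (i).

For (ii), suppose the initial gap $x$ of a round is UI. Then $V1_{\{x\le M\}}$ is UI and $\E[V;x>M]\le C\E[1+x;x>M]$. So $V$ is UI, and with it the next gap. By induction the contribution of any fixed number of rounds is UI. The remainder has small mean by the geometric bound.
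\end{proof}

We now define the coupling. At time zero each server performs an \emph{initial realignment} according to Lemma \ref{lem:realign}. From then on it acts at a meeting time as follows.
\begin{itemize}
\item If both queues are nonempty, one service time is drawn and used by both. Its end is the next meeting time.
\item If both are empty, the server waits until one of them receives a job. This is the next meeting time.
\item If exactly one is empty, an \emph{episode} begins. It is described below, and ends at a meeting time.
\end{itemize}
A server is \emph{aligned} when it is in neither its initial realignment nor an episode. At an aligned server $R_i=R_i'$, nothing is stored, and departures do not change $\Delta_i$.

\subsection{The cost of an episode}\label{sec:episode}

Let an episode begin at server $i$ at time $\sigma$. We describe the case $X_i(\sigma)=0<X'_i(\sigma)$; in the other case the copies are interchanged. Until the end of the proof of Lemma \ref{lem:episode}, the times $t$, $t_j$, $\tau_j$ and $\rho$ are measured from $\sigma$. The construction uses a large constant $W=W(\ell,\Phi)$, fixed in that proof.

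\smallskip
{\it First stage.} Draw $S'_0$ for the service that $Z'$ is about to start, and set $\tau_0=S_0'$. For $j=1,2,\dots$, let $t_j$ be the time at which $Z$ starts its $j$-th service at $i$, and define the \emph{lag}
\[
w_j=(\tau_{j-1}-t_j)^+.
\]
It is known at time $t_j\w\tau_{j-1}$. If $0<w_j<W$, draw at time $t_j$ a pair $(S_j,S'_j)$ with law $\Phi_{w_j\w v_0}$. Use $S_j$ in $Z$, store $S_j'$ for $Z'$, and set $\tau_j=\tau_{j-1}+S'_j$. Otherwise stop the recursion, and set $J=j-1$ and $w=w_j$. The first stage ends at the time $\rho\ge\tau_J$ at which $Z'$ completes the service of length $S'_J$. Any services beyond the $J$-th that $Z$ starts before $\rho$ are drawn independently.

\smallskip
{\it Second stage.} From time $\rho$, apply Lemma \ref{lem:realign}. This stage is void if $\rho$ is a meeting time.

\smallskip
Let $N$ be the number of departures at $i$ in the episode, and $N_2$ the number in its second stage. Here and below, a departure at the common endpoint of two periods is counted in the earlier one. Let $A(t),A'(t)$ and $D(t),D'(t)$ count the arrivals to and departures from the two copies of queue $i$ since the episode began, and set
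\[
Y(t)=X'_i(\sigma)-1+A'(t)-A(t).
\]
Call the episode \emph{disturbed} if $Y(t)<0$ for some $t\le\tau_J$. For $1\le j\le J$ the construction gives
\begin{equation}\label{eq:lag}
0\le w_{j+1}\le\tau_j-(t_j+S_j)=w_j+S'_j-S_j,
\end{equation}
because $|S_j'-S_j|\le w_j$ and $t_{j+1}\ge t_j+S_j$.

Suppose the episode is undisturbed. For $1\le j\le J$ we have $A(\tau_{j-1})\ge j$, and hence $X'_i(\sigma)+A'(\tau_{j-1})\ge j+1$. Thus $Z'$ does not idle in the first stage, its departures occur at $\tau_0,\dots,\tau_J$, and $\rho=\tau_J$. By \eqref{eq:lag}, the $j$-th departure of $Z$ occurs no later than $\tau_j$. So $D'\le D+1$ on $[0,\rho]$, and on this interval
\begin{equation}\label{eq:sign}
X_i'-X_i=Y+1+D-D'\ge1+D-D'\ge0.
\end{equation}
In particular, for $t\le\rho$ the jumps of $|\Delta_i|$ at departure times in $(0,t]$ add up to $D(t)-D'(t)$. Define the \emph{cost} of the episode by
\[
\Gamma=\begin{cases}D(\rho)-D'(\rho)+N_2&\text{if it is undisturbed,}\\ N&\text{if it is disturbed.}\end{cases}
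\]
Then $-1\le\Gamma\le N$, and $\Gamma$ bounds from above the change of $|\Delta_i|$ caused by the departures of the episode.

\begin{lemma}\label{lem:episode}
One can choose $W$, and constants $c_0,\eta_*\in(0,1)$ and $k_*\in\N$, all depending only on $\ell$ and $\Phi$, so that the following holds. Given $\calF_\sigma$, the mean of $N$ is at most $C$, the mean duration of the episode is at most $C/\la$, and
\[
\E[\Gamma\mid\calF_\sigma]\le-c_0+C\,\PP(\calB(\sigma,\sigma)\mid\calF_\sigma),
\]
where, in the original time,
\[
\calB(s,s')=\big\{\la p\,(y_{k_*}\vee y'_{k_*})>\eta_*\text{ at some time in }[s,s'+k_*]\big\}.
\]
\end{lemma}

\begin{proof}
All expectations are conditional on $\calF_\sigma$.

{\it Step 1. The lag.} The time $t_1$ is no earlier than the first call at $i$, which is independent of $S'_0$. Hence, with $\mathbf e$ an exponential variable of rate $\ell$ independent of $S$,
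\[
\E w_1\le\E(S-\mathbf e)^+=:1-4c_0<1.
\]
By \eqref{eq:lag} and Lemma \ref{lem:tools}.i, each pair reduces the lag by at least $w_j\w v_0$ with conditional probability at least $q$. A run of $\lceil W/v_0\rceil$ such steps ends the recursion, so $J$ has a geometric tail that depends only on $W$ and $\Phi$. Also by \eqref{eq:lag}, the sequence $w_{j\w(J+1)}$ is a nonnegative supermartingale. Therefore
\begin{equation}\label{eq:w}
\E w\le1-4c_0,\qquad w\in\{0\}\cup[W,\iy).
\end{equation}

{\it Step 2. Undisturbed episodes.} Here $D'(\rho)=J+1$. If $w=0$, then $Z$ has completed $J$ services by time $\rho=\tau_J$ and has started no other. So $\rho$ is a meeting time and $\Gamma=-1$. If $w\ge W$, then $\rho=t_{J+1}+w$. Define $\kappa$ and $S^*$ from the service times drawn for $Z$ at server $i$ from time $t_{J+1}$ on, which are independent of $w$. Then $D(\rho)\le J+\kappa(w)$, and the gap at $\rho$ is at most $S^*(w)$. Whether the episode is disturbed is known at time $\rho$. Lemma \ref{lem:realign}.i thus gives
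\[
\E[\Gamma+1;\text{ undisturbed}]\le\E\big[U(w)+C(1+m(w));\,w\ge W\big],
\]
where $C$ does not depend on $W$. By \eqref{eq:renewal} we can fix $W$ so that $U(x)+C(1+m(x))\le(1+c_0)x$ for $x\ge W$. By \eqref{eq:w} the right side is then at most $1-3c_0$. Since $N\ge1$,
\begin{equation}\label{eq:Gamma}
\E\Gamma\le-3c_0+2\,\E[N;\text{ disturbed}].
\end{equation}

{\it Step 3. Uniform integrability of $N$.} This step applies to all episodes, disturbed or not. Let $\Pi$ be the number of calls at $i$ in the first stage. Write $\Pi=\sum_{j=0}^JV_j$, where $V_j$ counts the calls during the service of length $S'_j$ and during the idle period of $Z'$, if any, that precedes it. Each call lists $i$ first with probability at least $1/\ell$. So the number of calls in an idle period is dominated by a geometric variable of mean $\ell$. Given the history before the $j$-th draw, which determines $\{J\ge j\}$, the number of calls during the service is dominated by a Poisson variable with random mean $\ell S$. By Lemma \ref{lem:tools}.ii, $\Pi$ is UI.

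Since $X_i(\sigma)=0$, the copy $Z$ starts at most $\Pi$ services before $\rho$. Whether it starts a $j$-th one is known before that service time is drawn. By Lemma \ref{lem:tools}.ii the total length of these services is UI, and it bounds the gap at $\rho$. By Lemma \ref{lem:realign}.ii, $N_2$ is UI. Hence so is $N\le\Pi+J+1+N_2$, and in particular $\E N\le C$.

The first stage consists of $J+1$ services of $Z'$ and at most $J$ idle periods, each of conditional mean at most $1/\la$. The second stage has mean duration at most $C$. This gives the bound on the duration.

{\it Step 4. Disturbed episodes.} Let $t\le\tau_J$ be the first time at which $Y(t)<0$. At this time a job joins queue $i$ in $Z$ and some queue $j\ne i$ in $Z'$. Since $Y(t-)=0$, just before this arrival
\[
X'_j\le X'_i\le X'_i(\sigma)+A'(t-)=1+A(t-)\le\Pi.
\]
Marks that contain $i$ and another server $j$ with $X'_j\le k$ arrive with intensity at most $2\ell^2\la p\,y'_k$. Taking $k=k_*$, we get
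\[
\PP(\text{disturbed})\le\PP(\Pi\vee\tau_J>k_*)+2\ell^2k_*\big(\eta_*+\PP(\calB(\sigma,\sigma))\big).
\]
By Step 3 there is $M$ with $2\E[N;N>M]\le c_0$. Then \eqref{eq:Gamma} gives $\E\Gamma\le-2c_0+2M\,\PP(\text{disturbed})$. Since $\E\Pi\le C$ and $\E\tau_J=1+\E J\le C$, we can choose $k_*$ with $2M\,\PP(\Pi\vee\tau_J>k_*)\le c_0/2$. Finally choose $\eta_*$ with $4M\ell^2k_*\eta_*\le c_0/2$.
\end{proof}

We now sum over episodes, using the following notation.
\begin{itemize}
\item $\calE(s,t)$ is $n^{-1}$ times the number of episodes that begin in $(s,t]$, at all servers. None begins at time zero.
\item $N_i(s)$ is the number of departures at $i$, after time $s$, in the episode or initial realignment in progress at time $s$. It is zero if $i$ is aligned at time $s$.
\item $I_i(t)$ is the total number of arrivals to and departures from the two copies of queue $i$ up to time $t$.
\end{itemize}
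Each episode begins with the start of a service. Hence the number of episodes at a server up to time $t$ has second moment at most $C(1+t)^2$. The same bound holds for $I_i(t)$.

\begin{proposition}\label{prop:count}
Let $0\le s\le t$. For every convex $1$-Lipschitz $\psi\ge0$,
\begin{equation}\label{eq:growth}
\E\av{\psi(\Delta_i(t))}\le\E\av{\psi(\Delta_i(s))+N_i(s)}+C\,\E\calE(s,t).
\end{equation}
Moreover,
\begin{equation}\label{eq:count}
c_0\,\E\calE(s,t)\le\E\big\langle|\Delta_i(s)|\w(1+2I_i(t))+N_i(s)\w I_i(t)\big\rangle+C(1+t)\,\PP(\calB(s,t))^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Arrivals do not increase $\sum_i\psi(\Delta_i)$, departures at aligned servers do not change it, and any other departure increases it by at most one. With $\E[N\mid\calF_\sigma]\le C$ this gives \eqref{eq:growth}.

Next take $\psi=|\cdot|$, and consider the contribution of the departures at $i$ during $(s,t]$. The episode or initial realignment in progress at $s$ contributes at most $N_i(s)\w I_i(t)$. An episode beginning in $(s,t]$ contributes at most its cost, unless it is undisturbed and still in its first stage at time $t$. In that case, by \eqref{eq:sign} and $\Gamma\ge-1$, the contribution exceeds the cost by at most $|\Delta_i(t)|\w(1+I_i(t))$. Also,
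\[
|\Delta_i(s)|-|\Delta_i(t)|+|\Delta_i(t)|\w(1+I_i(t))\le|\Delta_i(s)|\w(1+2I_i(t)).
\]
Hence, summing over all episodes that begin in $(s,t]$, we have pathwise
\[
-\frac1n\sum\Gamma\le\big\langle|\Delta_i(s)|\w(1+2I_i(t))+N_i(s)\w I_i(t)\big\rangle.
\]
For these episodes $\calB(\sigma,\sigma)\subset\calB(s,t)$. By Lemma \ref{lem:episode}, the left side has mean at least $c_0\E\calE(s,t)-C\,\E[\calE(s,t);\calB(s,t)]$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Short queues in heavy traffic}\label{sec:short}

The event $\calB(s,t)$ is empty if $\la p\le\eta_*$. In heavy traffic it is controlled by the following result.

\begin{proposition}\label{prop:short}
Given $p_0>0$, $k\in\N$ and $\eta>0$, there are $T_0\in\N$ and $\eps_0>0$ such that for all $p\in[p_0,1]$ and $\la\in[1-\eps_0,1)$,
\[
\lim_{n\to\iy}\sup_z\PP_z(y_k(T_0)>\eta)=0.
\]
\end{proposition}

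The rest of this subsection is devoted to its proof. Throughout, $p\ge p_0$, and $C$ may depend on $p_0$. We may assume that $k\ge k_*$ and $\eta\le\eta_*$. Let $\eta'=\eta/8$. Take $K$ from Lemma \ref{lem:conc}.ii, applied with $k$, $T=k_*+1$ and $\eta'$, and set $u_z(j)=\E_zy_K(j)$. By Lemma \ref{lem:conc} and the Markov property, for fixed $\la$, $p$ and $j\in\Z_+$,
\begin{equation}\label{eq:ahead}
\sup\Big\{\PP_z\Big(\sup_{t\le j+k_*+1}y_k(t)>3\eta'\Big):\ u_z(0),\dots,u_z(j)\le\eta'\Big\}\to0\quad\text{as }n\to\iy.
\end{equation}
Take $T_1$ and $\eps_1$ from Lemma \ref{lem:window}, applied with $K$ and $\eta'/2$.

The \emph{shift coupling} from $z$ is the coupling constructed above, with $Z(0)=z$ and with $Z'(0)$ distributed as $Z(1)$ under $\PP_z$. Thus $Z'$ has the law of $Z(1+\cdot)$. For this coupling let
\[
\calD_z(s)=\E\av{|\Delta_i(s)|+N_i(s)}.
\]
The variable $|\Delta_i(0)|$ is bounded by the number of calls and departures in one unit of time, and $|R_i(0)-R'_i(0)|$ is dominated by $1+S^*(1)$. By Lemma \ref{lem:realign}, uniformly in $z$ and all parameters,
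\begin{equation}\label{eq:shift}
\E\Delta_i(s)^2\le C(1+s)^2,\qquad N_i(0)\text{ is UI},\qquad\calD_z(0)\le C.
\end{equation}
By Proposition \ref{prop:count} there is $C_1$ such that
\begin{equation}\label{eq:slow}
|u_z(j'+1)-u_z(j')|\le\E\av{|\Delta_i(j')|}\le C_1\calD_z(s)+C(1+j)\,\PP(\calB(s,j))^{1/2},\qquad s\le j'\le j.
\end{equation}
Let $\delta=\eta'/(4C_1T_1)$. Call a state $z$ \emph{calm} if there is $s\in\Z_+$ such that $\calD_z(s)\le\delta$ and $u_z(j)\le\eta'$ for all integers $j\le s+T_1$. The next lemma shows that no burst of short queues follows a calm state.

\begin{lemma}\label{lem:trap}
For fixed $\la\ge1-\eps_1$, $p$ and $T\in\N$,
\[
\lim_{n\to\iy}\ \sup_{z\text{ calm}}\PP_z\Big(\sup_{t\le T}y_k(t)>3\eta'\Big)=0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ahead} it suffices to show that, for large $n$, every calm $z$ satisfies $u_z(j)\le\eta'$ for all integers $j\le T$. We use induction on $j$. Let $s$ be as in the definition of a calm state, and suppose that $u_z(0),\dots,u_z(j)\le\eta'$, where $s+T_1\le j<T$. Apply \eqref{eq:ahead} to $Z$, and to $Z'$, which has the law of $Z(1+\cdot)$. It gives $\PP(\calB(s,j))=o(1)$, uniformly over such $z$, $s$ and $j$. By Lemma \ref{lem:window} and the Markov property, $u_z(j')\le\eta'/2$ for some integer $j'\in(j-T_1,j]$. Summing \eqref{eq:slow} from $j'$ to $j$,
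\[
u_z(j+1)\le\eta'/2+T_1(C_1\delta+o(1))=3\eta'/4+o(1).\qedhere
\]
\end{proof}

We next show that the system comes close to its time shift when the queues are long and of comparable lengths.

\begin{lemma}\label{lem:relax}
Consider a sequence of systems indexed by $h\in\N$, with $n_h\to\iy$, $\la_h\to1$, $p_h\ge p_0$ and exchangeable initial states. Suppose that $X_1(0)\to\iy$ in probability and
\begin{equation}\label{eq:cluster}
\lim_{M\to\iy}\ \sup_{t\ge0}\ \limsup_{h\to\iy}\PP\big(R_1(t)\vee|X_1(t)-X_2(t)|>M\big)=0.
\end{equation}
Then $\lim_{s\to\iy}\limsup_h\E\calD_{Z(0)}(s)=0$.
\end{lemma}

\begin{proof}
Run the shift coupling from $Z(0)$. The coupled system is exchangeable. For nonnegative functions $g_h$ write
\[
\operatorname{Av}(g)=\limsup_{T\to\iy}\limsup_{h\to\iy}\frac1T\int_0^Tg_h(t)\,dt.
\]
The functions to which this is applied are bounded on bounded intervals, uniformly in $h$. By Fatou's lemma, $\operatorname{Av}(g)\le\limsup_t\limsup_hg_h(t)$.

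{\it Step 1. Alignment.} For fixed $t$ and $M$, the probability that either copy of queue $1$ falls below $M$ by time $t$ tends to zero. An episode requires an empty queue, so by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:noepi}
\lim_h\E\calE(0,t)=0\quad\text{for every }t.
\end{equation}
By \eqref{eq:cluster} at $t=0$ and Lemma \ref{lem:realign}.i, the duration of the initial realignment is tight. Its number of departures is UI by \eqref{eq:shift}. With \eqref{eq:noepi} and the bound $\E[N\mid\calF_\sigma]\le C$, this gives
\begin{equation}\label{eq:aligned}
e(t):=\limsup_h\big\{\E N_1(t)+\PP(\text{server 1 is not aligned at }t)\big\}\to0\quad\text{as }t\to\iy.
\end{equation}

{\it Step 2. Opposite discrepancies at equal lengths.} Let $a_x$ and $b_x$ be the fractions of servers that have $X_i=x$ and, respectively, $\Delta_i<0$ and $\Delta_i>0$. Consider an $\ell$-tuple whose first server is counted by $a_x$ and whose other servers are counted by $b_x$. A job with this mark joins the first server in $Z$ and one of the others in $Z'$, so $\sum_i|\Delta_i|$ drops by two. Such marks arrive with intensity at least $\la pn(\sum_xa_xb_x^{\ell-1}-\ell^2/n)$. By the proof of \eqref{eq:growth}, the expected total drop up to time $T$ is at most $n(\E\calD_{Z(0)}(0)+C\E\calE(0,T))$. Hence
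\[
\limsup_h\int_0^T\E\sum_xa_xb_x^{\ell-1}\,dt\le C\quad\text{for all }T.
\]
Since $\sum_xa_x\le1$, Jensen's inequality gives $\sum_xa_xb_x^{\ell-1}\ge(\sum_xa_xb_x)^{\ell-1}$. Applying it again to the expectation and the time average, we find that
\[
g(t):=\PP\big(\Delta_1(t)<0<\Delta_2(t),\ X_1(t)=X_2(t)\big)=\frac{n}{n-1}\E\sum_xa_xb_x
\]
satisfies $\operatorname{Av}(g)=0$.

{\it Step 3. Opposite discrepancies at any lengths.} By \eqref{eq:Phi}, some interval $[a,5a/4]$, $a>0$, contains two disjoint closed intervals of positive $\Phi$-measure. Fix $M$. Suppose that at time $t$ servers $1$ and $2$ are aligned, $\Delta_1<0<\Delta_2$, and $R_1,R_2,|X_1-X_2|\le M$. Suppose also that all four queues are longer than a sufficiently large constant, depending on $M$. Say that $d=X_1-X_2\ge0$; the other case is symmetric. Let $r_j$ and $\tilde r_j$ be the successive departure times after $t$ at servers $1$ and $2$.

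Require the next $d$ service times at server $1$ to lie in $[a,5a/4]$, so that $|r_{d+1}-\tilde r_1|\le C_M$. As long as $|r_{d+j}-\tilde r_j|>a/4$, require the next service times of the two servers to lie one in each of the two intervals, with the larger one at the server that starts earlier. Each such step reduces $|r_{d+j}-\tilde r_j|$ by at least the distance between the intervals. After at most $C_M$ steps it is at most $a/4$. Then require one more service time in $[a,5a/4]$ at each server. All this takes at most a fixed time $s_M$. Require finally that there is no call at either server during $(t,t+s_M]$.

These requirements are met with conditional probability at least $c_M>0$. When they are, both servers remain aligned and $\Delta_1,\Delta_2$ do not change while the prescribed services last. Moreover $X_1=X_2$ while the last two of them overlap, which is for at least $3a/4$ units of time. Therefore the situation assumed at time $t$ has probability at most $C_M\int_t^{t+s_M}g(s)ds$. Now use Steps 1 and 2, and let $M\to\iy$ in \eqref{eq:cluster}. This gives
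\begin{equation}\label{eq:opposite}
\operatorname{Av}\big(\PP(\Delta_1<0<\Delta_2)\big)=0.
\end{equation}

{\it Step 4. The mean discrepancy.} If queue $i$ is nonempty throughout $[0,t]$, its number of departures in $Z$ equals a delayed renewal count, whose mean given $Z(0)$ is $U(t-R_i(0))$. Given $Z(0)$, these counts are independent and have bounded second moments. Hence, for fixed $t$,
\[
\av{X_i(t)-X_i(0)}-\la t+\av{U(t-R_i(0))}\to0\quad\text{in }L^1.
\]
The pair $(Z(0),Z'(t))$ has the law of $(Z(0),Z(t+1))$. Since $\la_h\to1$,
\[
\limsup_h\E|\av{\Delta_i(t)}|\le\limsup_h\E\big|U(t+1-R_1(0))-U(t-R_1(0))-1\big|.
\]
By \eqref{eq:renewal} and the tightness of $R_1(0)$, the right side tends to zero as $t\to\iy$.

{\it Step 5. Conclusion.} Let $\bar a=\sum_xa_x$ and $\bar b=\sum_xb_x$. For every $M$,
\[
\av{|\Delta_i|}=|\av{\Delta_i}|+2\big(\av{\Delta_i^+}\w\av{\Delta_i^-}\big)
\le|\av{\Delta_i}|+2M(\bar a\bar b)^{1/2}+2\av{(|\Delta_i|-M)^+}.
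\]
Take expectations and apply $\operatorname{Av}$. The first term on the right contributes zero by Step 4. So does the second, by \eqref{eq:opposite} and $\E[\bar a\bar b]\le\PP(\Delta_1<0<\Delta_2)$. For the third, use \eqref{eq:growth} from a fixed time $s$, together with \eqref{eq:shift} and \eqref{eq:noepi}. Its contribution is at most $C(1+s)^2/M+2e(s)$. Letting $M\to\iy$ and then $s\to\iy$ gives $\operatorname{Av}(\E|\Delta_1|)=0$.

Finally, by \eqref{eq:growth}, $\E|\Delta_1(T)|\le\E|\Delta_1(t)|+\E N_1(t)+C\E\calE(0,T)$ for all $t\le T$. Average over $t\in[0,T]$, and let $h\to\iy$ and then $T\to\iy$. This gives $\lim_T\limsup_h\E|\Delta_1(T)|=0$, which with \eqref{eq:aligned} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
Suppose the assertion fails. Then for each $h\in\N$ there are $p_h\ge p_0$ and $\la_h\ge1-(\eps_1\w h^{-1})$ for which $\limsup_n\sup_z\PP_z(y_k(h)>\eta)>0$. By Lemma \ref{lem:conc}.i, there are arbitrarily large $n$, and states $z\in\bS^n$, with
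\begin{equation}\label{eq:burst}
\PP_z(y_k(h)>\eta/2)\ge1-1/h.
\end{equation}
Choose such a pair, with $n=n_h\ge h$ so large that the supremum in Lemma \ref{lem:trap}, for $T=h$, is at most $1/h$. Start the $h$-th system from a uniform permutation of $z$. Let $t_h$ be uniform on $[0,h]$, independent of the system. We check that the processes $Z(t_h+\cdot)$ satisfy the hypotheses of Lemma \ref{lem:relax}.

Lemma \ref{lem:window}, applied with arbitrary $K$ and $\eta$, shows that $X_1(t_h)\to\iy$ in probability. Next fix $\gamma$, and apply Lemma \ref{lem:drift} with $k$ in place of $K$. On the event in \eqref{eq:burst} we have $F(h)\ge\eta/8$. By the second supermartingale, for large $h$,
\[
\PP\Big(F(h)\ge\eta/8,\ \int_0^hH\,dt>2\gamma h\Big)\le8\eta^{-1}e^{-\theta\gamma h}.
\]
Since $H\le2$, it follows that $\limsup_h\E H(t_h+t)\le2\gamma$ for every fixed $t$. The servers with $\zeta^{X_i}/G\notin[\frac12,\frac32]$ form a fraction at most $8H/p_0$. The queue lengths of any two of the other servers differ by at most $\log3/\log(1/\zeta)$. These other servers also satisfy $f(Z_i)/F\ge\frac18$, so those among them with $R_i\ge L$ number at most $8Hn$. As $\gamma$ is arbitrary, \eqref{eq:cluster} follows by exchangeability.

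By Lemma \ref{lem:relax} there is $s\in\N$ with $\limsup_h\E\calD_{Z(t_h)}(s)\le\delta/4$. Since $X_1(t_h)\to\iy$, also $u_{Z(t_h)}(j)\to0$ in probability for each $j\le s+T_1$. Hence, for large $h$, the state $Z(t_h)$ is calm with probability at least $\frac12$. By the Markov property and the choice of $n_h$,
\[
\PP(y_k(h)\le3\eta')\ge\tfrac12(1-1/h).
\]
Since $3\eta'<\eta/2$, this contradicts \eqref{eq:burst}.
\end{proof}

\subsection{Proof of main results}\label{sec:final}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
{\it Step 1. Choice of $c_*$.} Take $K$ from Lemma \ref{lem:conc}.ii, applied with $k_*$, $T=1$ and $\eta_*/2$. Take $T_0$ and $\eps_0$ from Proposition \ref{prop:short}, applied with $p_0=\eta_*$, $K$ and $\eta_*/2$. Set $c_*=\eta_*\eps_0$, and fix $\la,p$ satisfying \eqref{eq:cond}. We claim that for any initial states of the two copies,
\begin{equation}\label{eq:good}
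\lim_{n\to\iy}\PP(\calB(T_0,T))=0\quad\text{for every }T\ge T_0.
\end{equation}
If $\la p\le\eta_*$, the event is empty. Otherwise $p\ge\eta_*$ and $1-\la\le\eps_0$. Then Proposition \ref{prop:short} and the Markov property give $\PP(y_K(T_0+j)>\eta_*/2)\to0$ for each $j\in\Z_+$, in each copy. Lemma \ref{lem:conc}.ii yields \eqref{eq:good}.

{\it Step 2. There are few episodes.} Fix a law $\nu$ on $\bS$. Run the coupling with $Z(0)$ and $Z'(0)$ independent, of laws $\pi^n$ and $\nu^{\otimes n}$. The coupled system is exchangeable. Let $\xi=|\Delta_1(T_0)|+N_1(T_0)$. Then $\xi$ is at most $|\Delta_1(0)|+N_1(0)$ plus a variable whose mean is bounded in $n$. By Lemmas \ref{lem:tight} and \ref{lem:realign}.i, $\xi$ is tight in $n$. By \eqref{eq:count}, \eqref{eq:good} and the Cauchy--Schwarz inequality, for every $M$,
\[
c_0\limsup_n\E\calE(T_0,T)\le M+C(1+T)\sup_n\PP(\xi>M)^{1/2}.
\]
Since $\E\calE(0,T_0)$ is bounded, it follows that
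\begin{equation}\label{eq:few}
\lim_{T\to\iy}\frac1T\limsup_n\E\calE(0,T)=0.
\end{equation}
Under the moment assumptions of Theorem \ref{th2}, the same two lemmas show that $\E\xi$ is bounded. Then \eqref{eq:count} gives
\begin{equation}\label{eq:finite}
\sup_T\limsup_n\E\calE(0,T)<\iy.
\end{equation}

{\it Step 3. The copies agree.} Let $\delta^n(t)=\PP(Z_1(t)\ne Z'_1(t))$. Suppose that at time $t$ server $1$ is aligned, $Z_1\ne Z_1'$, and $X_1\vee R_1\le M$. Then $\Delta_1\ne0$. With conditional probability at least $\frac12e^{-4\ell M}$, there is no call at $1$ during $(t,t+4M]$ and the workload of queue $1$ in $Z$ is at most $4M$. In that case one copy of the queue empties before the other, and an episode begins in this interval. Consequently
\begin{equation}\label{eq:agree}
\delta^n(t)\le\pi^n(X_1\vee R_1>M)+C_M\,\E\calE(t,t+4M)+e_0^n(t)+e_1^n(t),
\end{equation}
where $e_0^n(t)$ and $e_1^n(t)$ are the probabilities that at time $t$ server $1$ is in its initial realignment and in an episode, respectively. By Lemmas \ref{lem:tight} and \ref{lem:realign}.i, $\sup_ne^n_0(t)\to0$ as $t\to\iy$. By the bound on the duration in Lemma \ref{lem:episode},
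\begin{equation}\label{eq:inepi}
\int_0^Te^n_1(t)\,dt\le\frac C\la\E\calE(0,T),\qquad
e^n_1(t)\le\E\calE(t/2,t)+\frac{C}{\la t}\E\calE(0,t/2).
\end{equation}
Integrate \eqref{eq:agree}, use \eqref{eq:few}, and let $M\to\iy$ using Lemma \ref{lem:tight}. We obtain
\[
\omega(T):=\limsup_n\frac1T\int_0^T\delta^n(t)\,dt\to0\quad\text{as }T\to\iy.
\]

{\it Step 4. Identification of the limit.} The copy $Z$ is stationary. By Lemma \ref{lem:chaos}, the law of $(Z'_i(t))_{i\in[k]}$ converges to $\nu_t^{\otimes k}$ in total variation. Hence
\begin{equation}\label{eq:final}
\limsup_n\frac1T\int_0^T\|\pi^{n,k}-\nu_t^{\otimes k}\|\,dt\le k\,\omega(T).
\end{equation}
For $k=1$ this gives $\limsup_{n,n'}\|\pi^{n,1}-\pi^{n',1}\|\le2\omega(T)$ for all $T$. So $\pi^{n,1}$ converges in total variation to a law $\pi$, which does not depend on $\nu$, and
\[
\frac1T\int_0^T\|\nu_t-\pi\|\,dt\le\omega(T).
\]
This is the first assertion of Theorem \ref{th2}. It also shows that any equilibrium equals $\pi$. Combining it with \eqref{eq:final} gives $\limsup_n\|\pi^{n,k}-\pi^{\otimes k}\|\le2k\,\omega(T)$ for all $T$, which proves \eqref{eq:ansatz}.

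Lemma \ref{lem:chaos} now applies to the stationary systems, with $\nu^n=\pi$, and gives convergence of the paths to $Q_\pi^{\otimes k}$. Since $Z_1(t)$ has law $\pi^{n,1}$ for every $t$, all time marginals of $Q_\pi$ equal $\pi$. Thus $\pi$ is an equilibrium, and Theorem \ref{th1} is proved.

{\it Step 5. Convergence without averaging.} Under the moment assumptions, pass to a subsequence along which $\E\calE(0,j)$ converges for every $j\in\N$. The limits are nondecreasing in $j$, and bounded by \eqref{eq:finite}. Along this subsequence, $\limsup_n\E\calE(t/2,t+4M)$ therefore tends to zero as $t\to\iy$, for each $M$. By \eqref{eq:agree} and \eqref{eq:inepi}, so does $\limsup_n\delta^n(t)$. Since $\|\nu_t-\pi\|\le\limsup_n\delta^n(t)$, the second assertion of Theorem \ref{th2} follows.
\end{proof}

\end{document}
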